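# A Proof of Complex Bott Periodicity in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Proving Bott periodicity is one of the long-standing open problems of synthetic homotopy theory. The familiar proofs depend on the geometry of the unitary groups, which is not available for types.

We solve the complex case. Following Snaith's description of the classifying space of the unitary group, we define a type $BU$ and construct an equivalence $\Omega^2BU\simeq\mathbb Z\times BU$. The proof uses no excluded middle, choice, resizing, or Whitehead principle.

The main step is a calculation of all stable operations in mod $p$ cohomology, for a variable prime $p$. As in the type-theoretic proof of the Blakers–Massey theorem, connectivity estimates take the place of explicit coherence data. We also deduce that the 2-sphere is not an $n$-type for any $n$.

## 1. Introduction

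### 1.1 K-theory as a Problem about Types

A good deal of algebraic topology can now be done with univalence and higher inductive types (Univalent Foundations Program 2013). This includes the Blakers–Massey theorem (Hou (Favonia) et al. 2016), the calculation of $\pi_4(S^3)$ (Brunerie 2016), the Serre spectral sequence (van Doorn 2018), cohomology rings (Ljungström and Mörtberg 2024), and the Steenrod squares (Ljungström and Wärn 2025).

Topological K-theory has been missing. It rests on the periodicity theorem of Bott (1959), which appears on the Homotopy Type Theory wiki's list of open problems. The standard proofs use Morse theory, clutching functions, or operators, and none of these is invariant under equivalence of types. Direct attempts to describe the spaces involved run into infinite coherence problems of the kind surveyed by Buchholtz (2018).

### 1.2 The Bott Periodicity Theorem

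Snaith (1981) showed that $\mathbb Z\times BU$ is obtained by stabilizing $\mathbb{CP}^\infty$ and inverting one map. This construction makes sense in type theory. We call the resulting type $KU$, and its base component $BU$. By Snaith's theorem, $BU$ denotes the usual classifying space in the simplicial model. We prove, inside type theory, that

$$\Omega^2BU\simeq\mathbb Z\times BU,\qquad \pi_{2k}BU\cong\mathbb Z,\qquad \pi_{2k-1}BU=0\qquad(k\geq1).$$

With the Grassmannian definition, the first two homotopy groups are easy and the repetition is hard. With Snaith's definition, the repetition is easy and the groups are hard, since each is a colimit of infinitely many stable homotopy groups of $\mathbb{CP}^\infty$. The classical identification of these colimits presupposes K-theory or complex cobordism. We calculate them without either.

To do this we need the Steenrod algebra at every prime. Ljungström and Wärn (2025), building on a definition of Brunerie, construct the operations at 2 and prove the Cartan and Adem relations. We construct the operations at all primes and prove that they generate *all* stable operations. To our knowledge, neither this result nor periodicity has previously been published in homotopy type theory.

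One step resembles the idea behind the proof of Hou (Favonia) et al. (2016): in a range of degrees, data on a product are determined on its axes. We work with $p$-fold products. In low degrees no cohomology monomial involves all $p$ factors, and this forces the total power operation to exist and be unique. Wedge connectivity then gives the Cartan formula. We never need a $p$-fold unordered smash product or its coherences. The Blakers–Massey theorem itself lets us replace spectra by finite towers of types.

Much of the mathematics adapted here is classical. Power operations are due to Steenrod (see Steenrod and Epstein 1962), and Lemma 3 is a form of a theorem of Steenrod and Nakaoka. For spaces, Theorem 1 is due to Serre, Cartan, and Milnor (1958). Our proof avoids the unstable cohomology of Eilenberg–Mac Lane spaces and is closer in spirit to Quillen (1971). Section 4 adapts the method of Adams (1958), the resolution of Milnor (1960), and a formula used by Brown and Peterson (1966). The link between conjugate reduced powers and divisibility goes back to Adams (1961). Smash powers of $\mathbb{CP}^\infty$ were studied by Arthan and Bullett (1982).

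Section 2 collects background. Section 3 determines the stable operations, and Section 4 proves periodicity. The proofs are written in informal type theory and have not been mechanized.

## 2. Background

*Conventions.* We work in the type theory of the Univalent Foundations Program (2013). Primes and dimensions are variables of the theory. "There is" means mere existence. The intermediate results are propositions, so their proofs may make finitely many choices.

Fix a prime $p$. We write $K_q=K(\mathbb F_p,q)$, with fundamental class $\iota$. Cohomology has coefficients in $\mathbb F_p$ unless others are shown. Our linear algebra is finite-dimensional in each degree. Equality is therefore decidable, and bases and minimal resolutions are computed by Gaussian elimination.

We use graded-commutative cup products and the Gysin sequence (Ljungström and Mörtberg 2024), and the symmetric monoidal structure of the smash product (Ljungström 2024). We also use that loop spaces and truncations commute with sequential colimits (Sojakova et al. 2020). Suspension coordinates are written on the right.

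*Connectivity and the stable range.* A map is $n$-connected if its fibers are. Such a map is bijective on $H^j$ for $j\le n$ and injective on $H^{n+1}$. We use two results from Hou (Favonia) et al. (2016).

- **Wedge connectivity.** If the pointed types $X$ and $Y$ are $m$- and $n$-connected, then $X\vee Y\to X\times Y$ is $(m+n)$-connected.
- **Blakers–Massey.** In the pushout square of an $m$-connected and an $n$-connected map, the map from the initial corner to the pullback is $(m+n)$-connected.

We also use their standard consequences. The group $\pi^s_mX=\pi_{n+m}\Sigma^nX$ is independent of large $n$. In degrees below $2n-1$, a cofiber sequence of $n$-connected pointed types gives an exact sequence of homotopy groups. In the same range, a fiber sequence $F\to X\to Y$ of such types gives a natural exact sequence

$$\tilde H^jY\to\tilde H^jX\to\tilde H^jF\to\tilde H^{j+1}Y\to\tilde H^{j+1}X.\tag{1}$$

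This is the sequence of the pair $(X,F)$, with $X/F$ replaced by $Y$, so its maps commute with stable operations. The third map is the *transgression*.

*Finite type.* A type has *finite type* if, for every $n$, there is an $n$-connected map to it from a finite cell complex. Induction on cells shows that such types have finite-dimensional cohomology in each degree and satisfy the Künneth formula.

We use the type-theoretic Serre finiteness theorem of Barton and Campion, formalized by Barton, Ljungström, Milner and Mörtberg: *the homotopy groups of a simply connected finite complex are finitely presented.* It implies that $K_q$ has finite type for $q\ge2$, since each unwanted homotopy group of a finite approximation can be killed with finitely many cells.

*Projective and lens spaces.* Put $\mathbb{CP}^\infty=K(\mathbb Z,2)$. Its integral cohomology is $\mathbb Z[x]$. The join construction (Rijke 2017) gives complexes $\mathbb{CP}^l$, with one cell in each even dimension up to $2l$, and $2l$-connected maps $\mathbb{CP}^l\to\mathbb{CP}^\infty$.

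Let $B\simeq K_1$ be the type of torsors for the cyclic group $C_p$. The type $\sum_{T:B}T$ is contractible. Since $B$ is the circle bundle over $\mathbb{CP}^\infty$ with Euler class $px$, it has finite type, and $H^*B$ is free over $\mathbb F_p[t]$ on $1$ and $u$. Here $|u|=1$, and $t$ is both the Bockstein of $u$ and the pullback of $x$. We have $u^2=0$ for odd $p$, and $u^2=t$ for $p=2$.

*The Serre spectral sequence.* For a family $Y$ over $B$ there is a spectral sequence with local coefficients (van Doorn 2018),

$$E_2^{s,j}=H^s(B;H^jY)\Longrightarrow H^{s+j}\Big(\sum_{b:B}Y(b)\Big).$$

We recall its filtration. A class of degree $n$ is represented by a section of $b\mapsto(Y(b)\to K_n)$. It has filtration at least $s$ if it lifts to the $(s-1)$-connected covers. Truncating a lift gives a *leading term* in $E_2^{s,n-s}$. If this term is zero, the filtration is at least $s+1$. A class of filtration greater than $n$ is zero.

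If $c$ restricts to $c_0$ on the fiber and $a\in H^sB$, then $ac$ has filtration at least $s$ and leading term $\pm a\otimes c_0$. Indeed, multiplication by $c$ is a fiberwise pointed map out of $K_s$, and it sends the generator of $\pi_s$ to $\pm c_0$.

*Milnor's algebra.* For odd $p$, let $\mathcal A_*$ be the free graded-commutative algebra on $\xi_i$ $(i\ge1)$ and $\tau_i$ $(i\ge0)$, of degrees $2p^i-2$ and $2p^i-1$. With $\xi_0=1$, its coproduct is

$$\xi_n\mapsto\sum_i\xi_{n-i}^{p^i}\otimes\xi_i,\qquad \tau_n\mapsto\tau_n\otimes1+\sum_i\xi_{n-i}^{p^i}\otimes\tau_i.$$

For $p=2$, omit the $\tau_i$ and give $\xi_i$ degree $2^i-1$. Let $\mathcal A$ be the dual Hopf algebra, with antipode $\chi$.

For $R=(r_1,r_2,\dots)$, put $|R|=\sum r_i$. Let $Q_i$ and $P^R$ be dual to $\tau_i$ and $\xi^R$ in the monomial basis. For $p=2$, take instead the duals of $\xi_{i+1}$ and $\xi^{2R}$. Write $P^r=P^{(r,0,\dots)}$. We need the following facts (Milnor 1958; for the last, see Margolis 1983).

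- **(M1)** $\mathcal A$ is generated by $Q_0$ and the duals of the powers of $\xi_1$.
- **(M2)** The $Q_i$ are primitive and generate an exterior algebra $E$. The products of an exterior monomial with a $P^R$ form a basis of $\mathcal A$, and $P^RQ_0=\sum_{j\ge0}Q_jP^{R-\Delta_j}$. Here $\Delta_0=0$, $\Delta_j$ is the $j$th unit vector for $j\geq 1$, and terms with a negative index vanish.
- **(M3)** $\bar{\mathcal A}=\mathcal A/\sum_i\mathcal AQ_i$ is a quotient Hopf algebra with basis the $P^R$. It is an increasing union of finite-dimensional Hopf subalgebras.
- **(M4)** Over a finite-dimensional connected Hopf algebra, finitely generated free modules are injective, and the tensor product of a free module with any module is free.

These are purely algebraic statements. Their proofs use only induction and finite linear algebra, and so are valid in type theory.

## 3. Stable Operations

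### 3.1 Formulation

Let $A^n$ be the group of cohomology operations of degree $n$ that commute with suspension. Since $\Sigma K_q\to K_{q+1}$ is $2q$-connected, evaluation at $\iota$ identifies $A^n$ with $H^{q+n}K_q$ for $q>n$. Composition makes $A$ a connected graded algebra, finite-dimensional in each degree. Evaluation on $\iota\times\iota$, together with the Künneth formula, makes it a cocommutative Hopf algebra.

Dualizing the action gives a multiplicative, coassociative map $\lambda:H^*X\to H^*X\mathbin{\hat\otimes}A_*$ for $X$ of finite type. Stable operations are additive, so they preserve the primitives of $H^*B$. For odd $p$ these are spanned by $u$ and the $t^{p^i}$. Thus there are elements of $A_*$ defined by

$$\lambda(t)=\sum_it^{p^i}\otimes\xi_i,\qquad\lambda(u)=u\otimes1+\sum_it^{p^i}\otimes\tau_i.$$

For $p=2$ we have $\lambda(u)=\sum u^{2^i}\otimes\xi_i$. Coassociativity gives the coproduct formulas of Section 2. We obtain a map of Hopf algebras $\mathcal A_*\to A_*$, with dual $\varphi:A\to\mathcal A$.

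**Theorem 1.** *For every prime $p$, the map $\varphi$ is an isomorphism.*

### 3.2 Definition of $\mathsf{pow}$

For a type $X$, put

$$DX=\sum_{T:B}(T\to X).$$

The fiber over the base point of $B$ is $X^p$. Constant functions give a *diagonal* $B\times X\to DX$. A base point of $X$ gives a *base section* $B\to DX$.

Let $X$ be connected and of finite type. Choose a homogeneous basis $x_j$ of $H^*X$, containing $1$, in the finite range of degrees under discussion. The group $C_p$ permutes the monomial basis of $H^*(X^p)$ up to sign, and it fixes each $x_j^{\times p}$. Since $p$ is prime,

$$H^*(X^p)=\langle x_j^{\times p}\rangle\oplus(\text{a free }\mathbb F_p[C_p]\text{-module}).\tag{2}$$

The free module of rank one corresponds to the family $T\mapsto\mathbb F_p^T$. Its cohomology is that of the contractible type $\sum_{T:B}T$. Hence the free summand contributes nothing to $E_2^{s,*}$ for $s>0$.

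**Lemma 2.** *For $q\ge1$, there is a unique class $\mathsf{pow}(\iota)\in H^{pq}(DK_q)$ that restricts to $\iota^{\times p}$ on the fiber and to zero on the base section.*

*Proof.* Since $K_q$ is $(q-1)$-connected, the first summand of (2) vanishes in degrees strictly between $0$ and $pq$. So $E_2^{s,j}=0$ for $s>0$ and $0<j<pq$. Because there is a section, no differential hits row zero. Thus $\iota^{\times p}$ survives, and two extensions of it differ by a class from $B$. Exactly one vanishes on the section. ∎

By naturality we get $\mathsf{pow}(y)\in H^{pq}(DX)$ for every $y\in H^qX$, with $\mathsf{pow}(0)=0$. We also put $\mathsf{pow}(1)=1$.

**Lemma 3.** *A class in $H^n(DX)$ that vanishes on the fiber has the form $\sum a_j\,\mathsf{pow}(x_j)$, with each $a_j\in H^*B$ of positive degree.*

*Proof.* The class has filtration at least $s$ for some $s\ge1$. By (2), a leading term has the form $\sum a_j\otimes x_j^{\times p}$ with $a_j\in H^sB$. Subtracting $\sum\pm a_j\,\mathsf{pow}(x_j)$ raises the filtration. After at most $n$ steps we reach zero. ∎

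**Lemma 4.** *For classes of positive degree, $\mathsf{pow}(yz)=\pm\mathsf{pow}(y)\,\mathsf{pow}(z)$. The sign is $+$ if both degrees are even.*

*Proof.* It suffices to treat the two fundamental classes of $K_q\times K_r$. With the Koszul sign, the difference $\delta$ of the two sides vanishes on the fiber. Lemma 3 expresses it using only basis elements of degree less than $q+r$.

By wedge connectivity, classes of these degrees are determined on the two axes. We may therefore choose each such basis element to be pulled back from one factor. Thus $\delta=\delta_1+\delta_2$, with $\delta_1$ pulled back from $DK_q$ and $\delta_2$ from $DK_r$.

Both sides of the formula vanish on each of the axes $DK_q$ and $DK_r$. Restricting to these shows that $\delta_1$ and $\delta_2$ come from $B$. Restricting to the base section then gives $\delta=0$. ∎

Let $\mathsf{st}(y)\in H^*B\otimes H^*X$ be the restriction of $\mathsf{pow}(y)$ to the diagonal.

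**Lemma 5.** *(a) On $\mathbb{CP}^\infty$ we have $\mathsf{st}(x)=x^p-t^{p-1}x$.*

*(b) For each $q\geq1$ there is a non-zero-divisor $e_q\in H^*B$ such that, for every $y\in H^qX$,*

$$\mathsf{st}(y)\equiv e_q\otimes y\pmod{H^*B\otimes H^{>q}X}.$$

*Proof.* (a) The class $\mathsf{st}(x)$ is a homogeneous polynomial of degree $p$ in $t$ and $x$. Restriction to the fiber shows that it is monic in $x$. The type of sections of $DX\to B$ is

$$\prod_{T:B}(T\to X)\simeq\Big(\sum_{T:B}T\Big)\to X\ \simeq\ X,$$

which is connected. So $\mathsf{pow}(x)$ vanishes on every section. For each $0\le i<p$, take the section obtained from the diagonal and the graph of a map $B\to\mathbb{CP}^\infty$ with $x\mapsto it$. The polynomial therefore vanishes at $x=it$, and equals $\prod_i(x-it)=x^p-t^{p-1}x$.

(b) In the universal case $X=K_q$, the component in $H^*B\otimes H^0X$ vanishes by Lemma 2. The next possible component has the form $e_q\otimes\iota$. Lemma 4 gives $e_{q+r}=\pm e_qe_r$, and (a) gives $e_2=-t^{p-1}$. Hence $e_q^2=\pm t^{q(p-1)}$, which is not a zero-divisor. ∎

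The congruence also holds for $y=1$, with $e_0=1$.

We will need the *transfer* $\mathsf{tr}:H^n(X^p)\to H^n(DX)$. For $(T,f):DX$, each $\tau:T$ trivializes $T$ and so gives a point $f_\tau:X^p$. For $z:X^p\to K_n$, define $\mathsf{tr}(z)(T,f)$ as the image of $\tau\mapsto z(f_\tau)$ under

$$K_n^T\simeq K(\mathbb F_p^T,n)\longrightarrow K_n,$$

where the last map deloops summation. On the fiber, $\mathsf{tr}(z)$ is the norm $\sum_{g\in C_p}gz$.

On the diagonal, $\mathsf{tr}(z)$ is zero. Indeed, the composite $K_n\to K_n^T\to K_n$ deloops multiplication by $p$. Pointed self-maps of $K_n$ form a set, so this composite is null uniformly in $T$.

### 3.3 Injectivity of $\varphi$

We use induction on the degree $n$, the case $n=0$ being clear. Let $\theta\in A^n$ satisfy $\varphi(\theta)=0$, with $n>0$. We begin with three observations.

First, $\theta$ vanishes on $H^*(B^k)$ for every $k$. This ring is generated by copies of $u$ and $t$, so its coaction involves only the image of $\mathcal A_*$.

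Second, $\theta$ is primitive, and so acts as a derivation. Its reduced coproduct lies in $A^{<n}\otimes A^{<n}$ and is killed by $\varphi\otimes\varphi$, which is injective there.

Third, take $l>n$ and $q=3l$. Let $w:B^k\to K_q$ classify $u_1\cdots u_l\,t_{l+1}\cdots t_{2l}$ for odd $p$, or $u_1\cdots u_{3l}$ for $p=2$. In the expansion of $\lambda(w)$, every monomial of $\mathcal A_*$ of degree less than $n$ occurs, up to sign, as the coefficient of some monomial in the $u_i$ and $t_i$. By the induction hypothesis,

$$w^*\text{ is injective in degrees below }q+n.\tag{3}$$

Now consider $\theta\,\mathsf{pow}(\iota)\in H^{pq+n}(DK_q)$. Its restriction to the fiber is

$$\sum\pm\,\iota\times\cdots\times\theta\iota\times\cdots\times\iota .$$

This is an invariant element of the free summand in (2), hence the norm of some $z$. By Lemma 3,

$$\theta\,\mathsf{pow}(\iota)=\mathsf{tr}(z)+\sum_ja_j\,\mathsf{pow}(x_j).$$

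Here $p|x_j|\le pq+n$, so $|x_j|<q+n$. Restricting to the diagonal gives

$$\theta\,\mathsf{st}(\iota)=\sum_ja_j\,\mathsf{st}(x_j).\tag{4}$$

We claim that every $a_j$ is zero. This is decidable, so suppose otherwise. Let $d$ be the least degree of an $x_j$ with $a_j\ne0$, and pull (4) back to $B\times B^k$. The left side vanishes by the first observation. By Lemma 5, the component of the right side in $H^*B\otimes H^d(B^k)$ is

$$\sum_{|x_j|=d}a_je_d\otimes w^*x_j .$$

This is nonzero, by (3) and because $e_d$ is not a zero-divisor. The contradiction proves the claim.

Thus $\theta\,\mathsf{st}(\iota)=0$. Since $\theta$ is a derivation that kills $H^*B$, it acts only on the second factor of $H^*B\otimes H^*K_q$. The component of $\theta\,\mathsf{st}(\iota)$ in $H^*B\otimes H^{q+n}K_q$ is therefore $\pm e_q\otimes\theta\iota$. It follows that $\theta\iota=0$, and so $\theta=0$.

### 3.4 Theorem

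It remains to prove surjectivity. Let $\Lambda$ be $H^*B[t^{-1}]$ modulo nilpotents. This is $\mathbb F_p[t^{\pm1}]$ for odd $p$ and $\mathbb F_2[u^{\pm1}]$ for $p=2$. For $y$ of degree $2j>0$, put

$$S(y)=(-t^{p-1})^{-j}\,\mathsf{st}(y)\in\Lambda\otimes H^*X.$$

By Lemmas 4 and 5, $S$ is multiplicative and fixes the generator of $H^2(S^2)$. It therefore commutes with double suspension, and its coefficients are stable operations. Multiplicativity says that together they define a ring map $A_*\to\Lambda$.

We have $S(x)=x-t^{1-p}x^p$. For odd $p$, the ring map thus sends $\xi_1$ to $-t^{1-p}$ and the higher $\xi_i$ to zero. It kills the $\tau_i$ by parity. For $p=2$, it sends $\xi_1^2$ to $u^{-2}$ and the higher $\xi_i^2$ to zero, so it sends $\xi_1$ to $u^{-1}$ and the higher $\xi_i$ to zero.

In both cases, the coefficients of $S$ map under $\varphi$ to the duals of the powers of $\xi_1$, up to sign. The Bockstein maps to $\pm Q_0$. By (M1), $\varphi$ is surjective, and Theorem 1 is proved.

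From now on we identify $A$ with $\mathcal A$. We record two consequences of the formula for $\lambda$.

- **(A1)** On a product of copies of $\mathbb{CP}^\infty$, the class $P^R(x_1\cdots x_k)$ is the sum of the distinct monomials with $r_i$ exponents equal to $p^i$ for each $i$, and all other exponents equal to $1$. These classes vanish for $|R|>k$ and are linearly independent for $|R|\le k$.
- **(A2)** If $r=(p^i-1)/(p-1)$, then $\chi(P^r)x=(-1)^ix^{p^i}$. Indeed, $\sum_rP^r$ sends $x$ to $x+x^p$, and its inverse is $\sum_r\chi(P^r)$.

## 4. Periodicity

### 4.1 Formulation

The Hopf construction on the multiplication of $\mathbb{CP}^\infty$ is a map

$$\mu:\Sigma(\mathbb{CP}^\infty\wedge\mathbb{CP}^\infty)\to\Sigma\mathbb{CP}^\infty.$$

It is the restriction of the suspended multiplication to the smash summand of $\Sigma(\mathbb{CP}^\infty\times\mathbb{CP}^\infty)$. Omitting suspensions, we therefore have $\mu^*x^j=(x_1+x_2)^j-x_1^j-x_2^j$. Restricting the second factor to $S^2$ gives

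$$b:\Sigma^3\mathbb{CP}^\infty\to\Sigma\mathbb{CP}^\infty,\qquad b^*x^{j+1}=(j+1)x^j\quad(j\ge1).\tag{5}$$

Let $W=\operatorname{colim}_n\Omega^n\Sigma^n\mathbb{CP}^\infty$. The map $b$ induces a pointed map $\beta:W\to\Omega^2W$. Define

$$KU=\operatorname{colim}\big(W\xrightarrow{\ \beta\ }\Omega^2W\xrightarrow{\ \Omega^2\beta\ }\Omega^4W\to\cdots\big),$$

and let $BU$ be the component of its base point.

**Theorem 6.** *We have $\pi_1KU=0$, and $\pi_2KU$ is infinite cyclic, generated by the composite $g:S^2\to\mathbb{CP}^\infty\to W\to KU$. Moreover, we can construct an equivalence $\Omega^2BU\simeq\mathbb Z\times BU$.*

Since loops commute with sequential colimits, $\Omega^2KU\simeq KU$ and

$$\pi_jKU=\operatorname{colim}_k\pi^s_{j+2k}\mathbb{CP}^\infty.$$

The transition maps are composition with $b$. Any signs from reordering coordinates depend only on the stage, and we absorb them into the orientations of the spheres. For $y\in\pi^s_{2k}\mathbb{CP}^\infty$, put

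$$\mathsf{ch}(y)=y^*(x^k)/k!\in\mathbb Q.$$

By (5), this defines a homomorphism $\pi_2KU\to\mathbb Q$ with $\mathsf{ch}(g)=1$. We must show that its values are integers, and that a class which is zero on integral cohomology dies in the colimit.

### 4.2 Free Modules

An *even complex* is a pointed finite complex with only even-dimensional cells. Its integral cohomology is free and concentrated in even degrees. Its mod $p$ cohomology is the reduction of this, and is an $\bar{\mathcal A}$-module.

Call an $\bar{\mathcal A}$-module *free through degree $d$* if it receives a map from a finitely generated free $\bar{\mathcal A}$-module that is bijective in degrees at most $d$.

**Lemma 7.** *For every even complex $Y$ and every $m\geq0$, there are $l,k\ge1$ such that $\tilde H^*\big(Y\wedge(\mathbb{CP}^l)^{\wedge k}\big)$ is free through degree $m+2k+1$.*

*Proof.* By (M3), choose a finite-dimensional Hopf subalgebra $G\subseteq\bar{\mathcal A}$ containing all elements of degree at most $m+1$. Let $M$ be $\tilde H^*((\mathbb{CP}^l)^{\wedge k_0})$, shifted to start in degree zero.

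For large $l$ and $k_0$, (A1) shows that its bottom class generates a free $G$-module. By (M4), $M\cong G\oplus M'$, with $M'$ in positive degrees. Hence $\tilde H^*Y\otimes M^{\otimes(m+2)}$ is the sum of a free $G$-module and $\tilde H^*Y\otimes M'^{\otimes(m+2)}$. The second summand vanishes in degrees at most $m+1$.

A $G$-basis of the first summand defines a map from a free $\bar{\mathcal A}$-module, and this map is bijective in those degrees. Take $k=(m+2)k_0$ and undo the shift. ∎

Let $N$ be a finitely generated $\bar{\mathcal A}$-module, and $C_\bullet\to N$ a free resolution over $\mathcal A$. For $v\in N^m$, choose $a_i\in C_i^{m+i}$ with

$$a_0\mapsto v,\qquad da_{i+1}=Q_0a_i.\tag{6}$$

This is possible because $Q_0v=0$ and $Q_0^2=0$. Define

$$\rho_s:\operatorname{Ext}_{\mathcal A}^{s,m+s}(N,\mathbb F_p)\to\operatorname{Hom}(N^m,\mathbb F_p),\qquad\rho_s[c](v)=c(a_s).$$

This is restriction to Ext over the exterior algebra on $Q_0$. It is therefore independent of the choices and natural in $N$.

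**Lemma 8.** *Suppose $N$ is free through degree $m+1$. Then each $\rho_s$ is injective. For $r>s$, every functional in its image vanishes on the elements of $N^m$ of the form $\chi(P^r)v'$.*

*Proof.* If a module starts in degree $m+2$ or higher, the $s$th term of its minimal resolution starts in degree at least $m+2+s$. By the long exact sequence, discarding the part of $N$ above degree $m+1$ does not change $\operatorname{Ext}^{s,m+s}$. By naturality and additivity, we may thus assume that $N=\bar{\mathcal A}$.

Put $c_R=\chi(P^R)$. Applying $\chi$ to (M2) shows that the $c_R$ form a basis of $\mathcal A$ as a right $E$-module, and that

$$Q_0c_R=\sum_{j\ge0}c_{R-\Delta_j}Q_j.\tag{7}$$

Inducing the Koszul resolution from $E$ gives a minimal resolution of $\bar{\mathcal A}$. Its term $C_s$ is free on symbols $[I]$, where $I=(i_0,i_1,\dots)$ has sum $s$. The differential sends $[I]$ to $\sum_jQ_j[I_j]$, where $I_j$ is obtained by lowering $i_j$ by one.

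Write $I^+=(i_1,i_2,\dots)$. By (7), the elements

$$a_s=\sum_{i_0+i_1+\cdots=s}c_{R-I^+}[I]$$

satisfy (6) for $v=c_R$. Hence $\rho_s$ sends the dual of $[I]$ to the dual of $c_{I^+}$. For fixed $s$, the sequence $I^+$ determines $I$. So $\rho_s$ is injective, and its image annihilates every $c_R$ with $|R|>s$.

By (A1), the span in $\bar{\mathcal A}$ of the $P^R$ with $|R|>s$ is the annihilator of $x_1\cdots x_s$, and so is a left ideal. Its conjugate is a right ideal containing $\chi(P^r)$ for $r>s$. This proves the last claim. ∎

### 4.3 Construction of the Tower

**Proposition 9.** *Let $X$ be an even complex with $\tilde H^*X$ free through degree $m+1$. Let $y\in\pi^s_mX$ induce $y^*:\tilde H^m(X;\mathbb Z)\to\mathbb Z$.*

*(a) If $y^*=p^sz$ for a homomorphism $z$, then the reduction of $z$ lies in the image of $\rho_s$.*

*(b) If $y^*=0$, then $y$ has finite order prime to $p$.*

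*Proof.* Let $C_\bullet$ be a minimal resolution of $N_0=\tilde H^*X$, and put $N_{i+1}=\ker(C_i\to N_i)$. Fix $s$, and take $n$ large enough that all degrees below are in the stable range.

***The tower.*** We construct pointed types $X_s\to\cdots\to X_0=\Sigma^nX$, together with identifications

$$\tilde H^{n+d-i}X_i\cong N_i^d\qquad(d\le m+s+1)$$

that respect the operations. Given $X_i$, let $L_i$ be the product of one copy of $K_{n+d-i}$ for each basis element of $C_i$ of degree $d\le m+s+1$. By Theorem 1, $\tilde H^{n+d-i}L_i\cong C_i^d$ in this range. Choose a map $X_i\to L_i$ realizing $C_i\to N_i$, and let $X_{i+1}$ be its fiber.

Since $C_i\to N_i$ is surjective, (1) shows that transgression gives the next identification. It also shows that $X_{i+1}\to X_i$ is zero on reduced mod $p$ cohomology in degrees at most $n+m$.

***Lifting $y$.*** Suppose that $y$ has a lift $y_i\in\pi_{n+m}X_i$. Pullback along $y_i$ defines an $\mathcal A$-linear map $\gamma_i:C_i\to\mathbb F_p$, supported in degree $m+i$. By minimality, such maps are exactly the elements of $\operatorname{Ext}^{i,m+i}$. If $i<s$ and $\gamma_i=0$, then $y_i$ is null in $L_i$ and lifts to $X_{i+1}$.

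Take $v\in\tilde H^m(X;\mathbb Z)$, and choose $a_j$ as in (6) for its reduction. We construct classes $v_j\in\tilde H^{n+m}(X_j;\mathbb Z)$ such that $v_j$ reduces to the image of $\pm a_j$, and $v_j$ pulls back to $pv_{j+1}$.

Let $v_0$ be the suspension of $v$. Given $v_j$, the classes $v_j$ and $\pm a_j$ define a map from the fiber sequence $X_{j+1}\to X_j\to L_j$ to

$$K(\mathbb Z,n+m)\xrightarrow{\ p\ }K(\mathbb Z,n+m)\longrightarrow K_{n+m}.$$

Let $v_{j+1}$ be the map on fibers. In the displayed sequence, the reduced fundamental class of the fiber transgresses to $\pm Q_0\iota$. So the reduction of $v_{j+1}$ transgresses to $\pm Q_0a_j=\pm da_{j+1}$, as required. The signs do not depend on $v$.

It follows that

$$y^*v=p^i\,y_i^*v_i,\qquad y_i^*v_i\equiv\pm\rho_i(\gamma_i)(v)\pmod p.\tag{8}$$

If $p^{i+1}$ divides $y^*$, then $\rho_i(\gamma_i)=0$, and Lemma 8 gives $\gamma_i=0$. Thus, if $p^s$ divides $y^*$, the class $y$ lifts to $X_s$. Formula (8) with $i=s$ proves (a).

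***Convergence.*** Suppose $y^*=0$, and fix $e\geq1$. Let $Z_0$ be the cofiber of the degree $p^e$ self-map of $\Sigma^nX$. By Serre finiteness and the stable exact sequence, its homotopy groups in degrees at most $n+m$ are finite $p$-groups. The product of their orders is $p^s$ for some $s$ independent of large $n$. Build the tower for this $s$.

Define $Z_{i+1}$ as the fiber of a map $Z_i\to K_d$ that is surjective on $\pi_d$, where $\pi_dZ_i$ is the lowest nonzero homotopy group. Each step divides the product of the orders by $p$. So $d\le n+m$ at each of the first $s$ steps, and $\pi_{n+m}Z_s=0$.

Given a map $X_i\to Z_i$, the composite $X_{i+1}\to X_i\to Z_i\to K_d$ is null. We therefore obtain a lift $X_{i+1}\to Z_{i+1}$. Starting from the cofiber map $X_0\to Z_0$, we reach $X_s\to Z_s$.

Since $y$ lifts to $X_s$, its image in $\pi_{n+m}Z_0$ is zero. Hence $p^e$ divides $y$. This holds for every $e$, and $\pi^s_mX$ is finitely presented, so Smith normal form gives (b). ∎

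### 4.4 Theorem

We now prove Theorem 6. Let $y\in\pi^s_m\mathbb{CP}^\infty$, and fix a prime $p$. The class $y$ comes from a finite projective space $Y$. Choose $X=Y\wedge(\mathbb{CP}^l)^{\wedge k}$ as in Lemma 7. Let $y'\in\pi^s_{m+2k}X$ be the image of $y$ under the inclusion $Y\wedge S^{2k}\to X$. Proposition 9 applies to $y'$.

***Vanishing.*** Suppose that $y$ is zero on integral cohomology. This is automatic for odd $m$, and means $\mathsf{ch}(y)=0$ for even $m$. Then $y'$ has finite order prime to $p$.

Applying $\mu$ a total of $k$ times gives a stable map $X\to\mathbb{CP}^\infty$. Its restriction to $Y\wedge S^{2k}$ is the $k$-fold iterate of $b$. So the image of $y$ in the colimit has finite order prime to $p$.

Taking $p=2$ shows that this image is torsion. Taking each prime divisor of an integer that kills it shows that it is zero. Therefore $\pi_1KU=0$, and $\mathsf{ch}$ is injective.

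***Integrality.*** Suppose that $y$ represents an element of $\pi_2KU$ with $\mathsf{ch}(y)\ne0$. By moving along the colimit before choosing $X$, we may assume $m=2p^i$. Write $y^*(x^{p^i})=p^sa$, with $a$ prime to $p$. Put $r=(p^i-1)/(p-1)$, which is the exponent of $p$ in $(p^i)!$.

The homomorphism $y'^*$ factors through restriction to $Y\wedge S^{2k}$, and so has the form $p^sz$. By (A2), the reduction of $z$ takes the nonzero value $\pm a$ on

$$\chi(P^r)(x\times x_1\times\cdots\times x_k).$$

Proposition 9(a) and Lemma 8 give $r\le s$. So $p$ does not divide the denominator of $\mathsf{ch}(y)$. As $p$ was arbitrary, $\mathsf{ch}(y)$ is an integer. Since $\mathsf{ch}(g)=1$, the group $\pi_2KU$ is freely generated by $g$.

***The equivalence.*** Regard $g$ as a point of $\Omega^2KU$, and let $(\Omega^2KU)_0$ be the base component. The map

$$\mathbb Z\times(\Omega^2KU)_0\to\Omega^2KU,\qquad(j,\omega)\mapsto g^j\cdot\omega$$

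is a bijection on components, by what we have proved. On each component it is a translation, so it is an equivalence. Finally, $\Omega^2BU\simeq\Omega^2KU$, and the equivalence $\Omega^2KU\simeq KU$ identifies $(\Omega^2KU)_0$ with $BU$.

All these maps are explicit. Choices were used only to prove the proposition that one of them is an equivalence. This completes the proof of Theorem 6. ∎

### 4.5 Consequences

The types $KU$ and $\Omega KU$ form a spectrum, and hence define a cohomology theory $\tilde K^*$. Its relation to line bundles can be checked internally. Let $[L^a]\in\tilde K^0(\mathbb{CP}^n)$ be the composite of $ax:\mathbb{CP}^n\to\mathbb{CP}^\infty$ with $\mathbb{CP}^\infty\to KU$.

**Corollary 10.** *The classes $[L],\dots,[L^n]$ form a $\mathbb Z$-basis of $\tilde K^0(\mathbb{CP}^n)$.*

*Proof.* A class on a finite complex $X$ is represented by a stable map $f:\Sigma^{2k}X\to\mathbb{CP}^\infty$. By (5), the formula $\mathsf{ch}(f)=\sum_{j\ge1}f^*(x^j)/j!$ defines a natural homomorphism to $\tilde H^*(X;\mathbb Z)\otimes\mathbb Q$.

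By Theorem 6 and induction on cells, it is injective for $X=\mathbb{CP}^n$, and the lowest nonzero coefficient of any value is an integer. Now $\mathsf{ch}[L^a]=e^{ax}-1$. These elements span the same lattice as the $(e^x-1)^j$ for $1\le j\le n$, whose lowest terms are $x^j$. ∎

The next statement answers another question on the wiki's list. For spaces it is due to Serre.

**Corollary 11.** *For every prime $p$, the group $\pi_{2p}S^2$ has an element of order $p$. Hence $S^2$ is not an $n$-type for any $n$.*

*Proof.* By the Hopf fibration, we may replace $S^2$ with $S^3$. For $i\ge2$, let $\alpha_i:S^{2i}\to\Sigma\mathbb{CP}^{i-1}$ be the suspended attaching map. Iterating $b$ gives a map $S^{2i+1}\to\Sigma\mathbb{CP}^i$ of degree $\pm i!$ on the top cell. By Blakers–Massey, that degree identifies $\pi_{2i+1}(\Sigma\mathbb{CP}^i,\Sigma\mathbb{CP}^{i-1})$ with $\mathbb Z$. So $i!\,\alpha_i=0$.

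Since $\alpha_i$ is a suspension, precomposition with it is a homomorphism. Thus $i!$ times any pointed map $\Sigma\mathbb{CP}^{i-1}\to S^3$ extends over $\Sigma\mathbb{CP}^i$. Starting from the identity of $S^3$, we obtain $f:\Sigma\mathbb{CP}^{p-1}\to S^3$ of degree prime to $p$ on the bottom cell.

The class $(p-1)!\,(f\circ\alpha_p)$ is killed by $p$. If it were zero, there would be a map $\Sigma\mathbb{CP}^p\to S^3$ that is nonzero on $H^3$. This is impossible, because $P^1x=x^p\ne0$ on $\mathbb{CP}^p$, whereas $P^1$ vanishes on $S^3$. ∎

## 5. Conclusion

We have proved complex Bott periodicity in homotopy type theory, for Snaith's model of $BU$, and determined the stable cohomology operations at every prime. The argument involves no infinite tower of coherences. The power operation is characterized by a connectivity estimate, and each use of the Adams method takes place in a finite tower within the Blakers–Massey range.

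We have not constructed the finite stages $BU(n)$, so the comparison with Grassmannians remains the external one supplied by Snaith's theorem. We have also not treated real periodicity. A natural approach to it would be to repeat the definition of $KU$ as a family over the type of two-element sets and take sections. Finally, most of the type-theoretic results in Section 2 have been formalized, though in different libraries, which makes a mechanization a reasonable next project.
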